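\documentclass[11pt, oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\ree}{\mathrm{Re}\,}

\begin{document}

\title{Maass forms with two nodal domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that certain closed arithmetic locally symmetric manifolds of noncompact type carry infinitely many eigenspaces in which every eigenfunction has exactly two nodal domains. Hence the growth of the nodal count of Hecke--Maass forms, known on the modular surface, fails in higher rank.
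\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the nodal domains of Maass forms on a closed manifold
\[
M=\Gamma\backslash X^r,\qquad X=\SL_3(\R)/\SO(3),\qquad r\geq2,
\]
where $\Gamma$ is a torsion-free irreducible cocompact lattice in $\SL_3(\R)^r$. Let $\Delta_j\geq0$ be the Laplacian of the $j$-th factor, normalized so that the spherical function with Langlands parameters $(\mu_1,\mu_2,\mu_3)$, where $\mu_1+\mu_2+\mu_3=0$, has eigenvalue
\begin{equation}\label{eq:eigenvalue}
1-\tfrac12(\mu_1^2+\mu_2^2+\mu_3^2).
\end{equation}
The operators $\Delta_j$ descend to $M$ and commute. For $\lambda=(\lambda_1,\dots,\lambda_r)\in\R^r$ put
\begin{equation}\label{eq:eigenspace}
\cE(\lambda)=\{\phi\in C^\infty(M,\R):\ \Delta_j\phi=\lambda_j\phi\ \text{ for }1\leq j\leq r\},
\end{equation}
and let $\Sigma(M)$ be the set of $\lambda\neq0$ with $\cE(\lambda)\neq0$. The spaces \eqref{eq:eigenspace} are finite-dimensional, their orthogonal sum is $L^2(M,\R)$, and every bounded subset of $\Sigma(M)$ is finite. The nodal domains of a nonzero $\phi\in\cE(\lambda)$ are the connected components of the complement of its nodal set $\phi^{-1}(0)$, and we denote their number by $N(\phi)$. If $\lambda\neq0$, then $\phi$ has mean zero, so $N(\phi)\geq2$. Our question is whether $N(\phi)$ must tend to infinity with the eigenvalue, as it does for Hecke--Maass cusp forms on the modular surface.

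The lattices we use come from unitary groups. Let $F$ be a totally real field of degree $d>r$ with real places $v_1,\dots,v_d$, and let $E=F(\sqrt\delta)$, where $\delta\in F$ is positive at $v_1,\dots,v_r$ and negative at $v_{r+1},\dots,v_d$. For $r=3$ one can take
\[
F=\Q(\sqrt2,\sqrt3),\qquad \delta=1+\sqrt2+\sqrt3.
\]
Write $x\mapsto\bar x$ for the conjugation of $E/F$. Let $G$ be the unitary group over $F$ of the Hermitian form $x_1\bar x_1+x_2\bar x_2+x_3\bar x_3$, and let $G^1\subset G$ be the special unitary group. Then
\[
G(F_\infty)\cong\GL_3(\R)^r\times\mathrm U(3)^{d-r},\qquad
G^1(F_\infty)\cong\SL_3(\R)^r\times\SU(3)^{d-r}.
\]
A congruence subgroup is a group $\Gamma=G^1(F)\cap K^1$, where $K^1$ is a compact open subgroup of $G^1(\A_f)$ and $\A=F_\infty\times\A_f$ is the ring of adeles of $F$. Such a group is an irreducible lattice in $\SL_3(\R)^r$, cocompact because $d>r$, and it is torsion-free if $K^1$ is small enough. Our main result is the following.

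\begin{theorem}\label{thm:main}
There is a congruence subgroup $\Gamma_0$ such that, for every torsion-free congruence subgroup $\Gamma\subset\Gamma_0$, the manifold $M=\Gamma\backslash X^r$ has the following properties.
\begin{enumerate}
\item[(i)] If $r\geq3$, then there are infinitely many $\lambda\in\Sigma(M)$ for which every nonzero $\phi\in\cE(\lambda)$ has exactly two nodal domains and a connected nodal set.
\item[(ii)] If $r=2$, then there are a constant $C_\Gamma$ and infinitely many $\lambda\in\Sigma(M)$ for which every nonzero $\phi\in\cE(\lambda)$ satisfies $N(\phi)\leq C_\Gamma$.
\end{enumerate}
In both cases these $\lambda$ can be chosen with $\lambda_1,\dots,\lambda_{r-1}\to\frac34$ and $\lambda_r\to\infty$.
\end{theorem}

The complexification of $\cE(\lambda)$ has a basis of Hecke--Maass forms, that is, of joint eigenfunctions of the invariant differential operators and the unramified Hecke operators. These forms are complex-valued in general, and the theorem applies to their real and imaginary parts. It also has a consequence in which Hecke operators play no role. For $a\in\R_{>0}^r$, the operator $\Delta_a=\sum_ja_j\Delta_j$ is the Laplacian of a locally symmetric metric on $M$, which has nonpositive sectional curvature and a finite isometry group. If $a$ avoids the countably many hyperplanes $a\cdot(\lambda-\lambda')=0$, where $\lambda\neq\lambda'$ lie in $\Sigma(M)$, then the spaces $\cE(\lambda)$ are the full eigenspaces of $\Delta_a$. For such $a$ and $r\geq3$ we obtain
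\begin{equation}\label{eq:liminf}
\liminf_{k\to\infty}N(\phi_k)=2
\end{equation}
for \emph{every} real orthonormal eigenbasis $(\phi_k)$ of $\Delta_a$. For arbitrary $a$, including the Einstein metric $a=(1,\dots,1)$, \eqref{eq:liminf} holds for every real orthonormal basis of joint eigenfunctions of the $\Delta_j$.

This is opposite to what is known on arithmetic surfaces. There the model of Bogomolny and Schmit \cite{BS02} predicts a nodal count proportional to the eigenvalue. Ghosh, Reznikov and Sarnak \cite{GRS13} proved polynomial growth in a compact part of the modular surface under the Lindel\"of hypothesis, and Zenz \cite{Zen26} recently gave an unconditional bound of this kind for even forms. Jang and Jung \cite{JJ18} proved that $N(\phi)\to\infty$ along the whole sequence of Hecke--Maass forms for an arithmetic triangle group. Theorem~\ref{thm:main} shows that their conclusion does not extend to all arithmetic manifolds.

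Eigenfunctions of high frequency with few nodal domains go back to Stern (see \cite{BH16}) and Lewy \cite{Lew77}, who chose special elements in the multiple eigenspaces of the square and the round sphere. Jakobson and Nadirashvili \cite{JN99} found examples on a Liouville torus. The closest earlier result is due to Jung and Zelditch \cite{JZ20}. For a generic Kaluza--Klein metric on a nontrivial circle bundle over a surface, they proved that every eigenfunction not invariant under the circle has exactly two nodal domains. This was extended to torus-invariant metrics in \cite{CJLS24}. These two papers treat far more eigenfunctions than we do, but all of the constructions above rest on a continuous symmetry or on separation of variables. We know of no earlier example on a locally symmetric manifold of noncompact type.

The idea of our proof is that an eigenfunction of high frequency for one of the operators $\Delta_a$ can be a second eigenfunction for another, so that Courant's theorem applies to it. Rescaling commuting parts of a Laplacian is a classical device, see \cite{BBB82}. The point here is to make the second eigenspace change infinitely often, and for this we show that, when $r\geq3$, the infimum of $\lambda_1+\dots+\lambda_{r-1}$ over $\Sigma(M)$ is not attained. We use Rogawski's classification \cite{Rog90,Rog92} and the six exponentials theorem. The forms that approach the infimum belong to the same nontempered family as the theta series of Kazhdan \cite{Kaz77}.

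Several questions remain. For compact quotients of products of hyperbolic planes we obtain only a conditional result (Proposition~\ref{prop:hyperbolic}), and the method says nothing when the symmetric space is irreducible. Nor do we answer the question of Hoffmann-Ostenhof \cite{HO12}, discussed in \cite{Zel18}, whether every closed manifold has \emph{some} sequence of eigenfunctions with unbounded nodal count. Finally, the four exponentials conjecture would allow $C_\Gamma=2$ in Theorem~\ref{thm:main}(ii), and it would be interesting to prove this unconditionally.

\section{Bounds on nodal counts}\label{sec:nodal}

The purpose of this section is to reduce the nodal problem to one about the joint spectrum. Here $X$ may be any symmetric space of noncompact type, and $M=\Gamma\backslash X^r$ any closed manifold such that $\Gamma$ acts factor by factor. We keep the notation $\Delta_j$, $\cE(\lambda)$ and $\Sigma(M)$.

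We use Courant's theorem in the following form (see \cite[Section VI.6]{CH53} and \cite[Appendice D]{BM82}). If the Laplacian of a closed connected Riemannian manifold has exactly $n$ eigenvalues, counted with multiplicity, strictly below an eigenvalue $\kappa$, then every nonzero real eigenfunction with eigenvalue $\kappa$ has at most $n+1$ nodal domains.

\begin{prop}\label{prop:criterion}
Let $1\leq k<r$ and $\alpha_0>0$, and put $\alpha(\lambda)=\lambda_1+\dots+\lambda_k$. Assume that
\begin{enumerate}
\item[(a)] the spaces $\cE(\lambda)$ with $\lambda\in\Sigma(M)$ and $\alpha(\lambda)\leq\alpha_0$ have finite total dimension $e$;
\item[(b)] for every $c>0$ there is $\lambda\in\Sigma(M)$ with $\alpha_0<\alpha(\lambda)<\alpha_0+c$.
\end{enumerate}
Then there is a sequence of distinct $\lambda\in\Sigma(M)$, with $\alpha(\lambda)\to\alpha_0$, for which every nonzero $\phi\in\cE(\lambda)$ satisfies $N(\phi)\leq e+2$.
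\end{prop}

\begin{proof}
Put $\beta(\lambda)=\lambda_{k+1}+\dots+\lambda_r$ and $\Sigma^+=\{\lambda\in\Sigma(M):\alpha(\lambda)>\alpha_0\}$. For $\epsilon>0$, multiply the metric of the last $r-k$ factors by $1/\epsilon$. The resulting metric on $M$ has Laplacian
\[
L_\epsilon=\Delta_1+\dots+\Delta_k+\epsilon(\Delta_{k+1}+\dots+\Delta_r),
\]
which acts on $\cE(\lambda)$ by $\alpha(\lambda)+\epsilon\beta(\lambda)$. Since $L_\epsilon$ has discrete spectrum, the function $\alpha+\epsilon\beta$ attains a minimum $\kappa_\epsilon$ on $\Sigma^+$, say at $\lambda(\epsilon)$.

An eigenvalue of $L_\epsilon$ below $\kappa_\epsilon$ comes from the constants or from one of the spaces in (a). There are at most $e+1$ such eigenvalues. By Courant's theorem, $N(\phi)\leq e+2$ for every nonzero $\phi\in\cE(\lambda(\epsilon))$. This conclusion no longer involves the metric.

For every $\lambda\in\Sigma^+$ we have
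\[
\alpha_0<\alpha(\lambda(\epsilon))\leq\kappa_\epsilon\leq\alpha(\lambda)+\epsilon\beta(\lambda).
\]
Together with (b), this gives $\alpha(\lambda(\epsilon))\to\alpha_0$ as $\epsilon\to0$. The first inequality is strict, so $\lambda(\epsilon)$ takes infinitely many values as $\epsilon\to0$.
\end{proof}

The next statement is not needed for Theorem~\ref{thm:main}, but it shows what the criterion gives for the hyperbolic plane $\Hyp$ of curvature $-1$.

\begin{prop}\label{prop:hyperbolic}
Let $r\geq2$, let $\Gamma\subset\mathrm{PSL}_2(\R)^r$ be a torsion-free irreducible cocompact lattice, and let $M=\Gamma\backslash\Hyp^r$. Assume that the spaces $\cE(\lambda)$ with $\lambda\in\Sigma(M)$ and $\lambda_1\leq\frac14$ have finite total dimension $e$. Then, for infinitely many $\lambda\in\Sigma(M)$, every nonzero $\phi\in\cE(\lambda)$ satisfies $N(\phi)\leq e+2$.
\end{prop}

\begin{proof}
We check condition (b) with $k=1$ and $\alpha_0=\frac14$. Let $c>0$. The spectrum of $\Hyp$ begins at $\frac14$, so some real $f_1\in C_c^\infty(\Hyp)$, supported in an open ball $B$, has Rayleigh quotient less than $\frac14+c$. Fix an open ball $B'\subset\Hyp^{r-1}$. Only finitely many $\gamma\neq1$ in $\Gamma$ map $B\times B'$ to a set that meets $B\times B'$, and by irreducibility each of them acts nontrivially on $\Hyp^{r-1}$. Choose a point of $B'$ moved by all of them. For a small neighborhood $V$ of this point, $B\times V$ embeds in $M$.

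Since $C_c^\infty(V)$ is infinite-dimensional, it contains a real $f_2\neq0$ such that $f=f_1\otimes f_2$, viewed on $M$, is orthogonal to the constants and to all $\cE(\lambda)$ with $\lambda_1\leq\frac14$. We have $\langle\Delta_1f,f\rangle<(\frac14+c)\|f\|^2$. Hence the spectral expansion of $f$ contains some $\lambda$ with $\frac14<\lambda_1<\frac14+c$.
\end{proof}

For congruence lattices, Selberg's eigenvalue conjecture predicts $\lambda_1\geq\frac14$, and the assumption above holds if in addition equality occurs only finitely often. The advantage of $\SL_3(\R)$ is that the corresponding threshold can be determined unconditionally.

\section{Archimedean parameters of Hecke characters}\label{sec:characters}

We return to the extension $E/F$ of Section~\ref{sec:intro} and prove two lemmas, which will supply the two conditions of Proposition~\ref{prop:criterion}. For $1\leq j\leq d$, fix an embedding $w_j:E\to\C$ above $v_j$, and use the same symbol for the place it defines. It is real for $j\leq r$ and complex for $j>r$. Put
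\[
U=\{u\in\cO_E^\times:u\bar u=1\},\qquad \ell_j(u)=\log|w_j(u)|,\qquad \ell=(\ell_1,\dots,\ell_r):U\to\R^r.
\]
If $u\in U$ and $w$ is either of the two embeddings of $E$ above $v_j$, then
\begin{equation}\label{eq:absolute}
\log|w(u)|=\pm\ell_j(u)\quad(j\leq r),\qquad\qquad |w(u)|=1\quad(j>r),
\end{equation}
with a sign that depends only on $w$. By Dirichlet's theorem, $\cO_E^\times$ and $\cO_F^\times$ have ranks $d+r-1$ and $d-1$. The norm map between them has finite cokernel, so $U$ has rank $r$. By \eqref{eq:absolute}, $\ell(u)$ determines all archimedean absolute values of $u$. Therefore $\Lambda=\ell(U)$ is a lattice in $\R^r$. Since $w_r$ is a real embedding, we also have
\begin{equation}\label{eq:kernel}
\ell_r(u)=0\quad\Longrightarrow\quad u=\pm1.
\end{equation}

Let $\omega$ be the quadratic character of $F^\times\backslash\A^\times$ attached to $E/F$. We call a unitary character $\rho$ of $E^\times\backslash\A_E^\times$ \emph{admissible} if its restriction to $\A^\times$ is $\omega$. Its archimedean components then have the form
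\[
\rho_{w_j}(x)=\mathrm{sgn}(x)^{e_j}|x|^{it_j}\quad(j\leq r),\qquad\qquad
\rho_{w_k}(z)=(z/|z|)^{m_k}\quad(k>r),
\]
with $e_j\in\{0,1\}$, $t_j\in\R$ and $m_k\in\Z$. Every $m_k$ is odd, because $\omega_{v_k}$ is the sign character. We write $t_j(\rho)$ and so on when the character has to be specified.

For $j\leq r$, the components of $\rho$ at the two places above $v_j$ are inverse to each other, and so are the two images of an element $u\in U$. Moreover, the finite part of $\rho$ is trivial on a subgroup $U_\rho\subset U$ of finite index. Thus $\rho(u)=1$ becomes
\begin{equation}\label{eq:unit_relation}
\prod_{j=1}^re^{2it_j\ell_j(u)}\prod_{k=r+1}^dw_k(u)^{m_k}=1\qquad(u\in U_\rho).
\end{equation}

We need the six exponentials theorem of Lang \cite[Chapter II, \S1]{Lan66} and Ramachandra \cite{Ram68}.

\begin{theorem}\label{thm:six}
Let $x_1,x_2\in\C$ be linearly independent over $\Q$, and let $y_1,y_2,y_3\in\C$ be linearly independent over $\Q$. Then at least one of the six numbers $e^{x_ay_b}$ is transcendental.
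\end{theorem}

The following lemma is in the spirit of Waldschmidt's applications of transcendence to Hecke characters \cite{Wal82}. The conjugation argument in its proof goes back to Weil \cite{Wei56}.

\begin{lemma}\label{lem:avoid}
\leavevmode
\begin{enumerate}
\item[(i)] If $r\geq3$, then no admissible character has $t_1=\dots=t_{r-1}=0$.
\item[(ii)] If $r=2$, then among the admissible characters with $t_1=0$, the value of $t_2$ is determined by $(m_3,\dots,m_d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r\geq3$, and suppose that $\rho$ is admissible with $t_1=\dots=t_{r-1}=0$. Choose multiplicatively independent $u_1,u_2,u_3\in U_\rho$ and put $y_b=\ell_r(u_b)$. By \eqref{eq:kernel}, the $y_b$ are linearly independent over $\Q$. The numbers $e^{y_b}=|w_r(u_b)|$ are algebraic, and by \eqref{eq:unit_relation} so are the numbers $e^{2it_ry_b}$. If $t_r\neq0$, this contradicts Theorem~\ref{thm:six} with $x_1=1$ and $x_2=2it_r$. Hence $t_r=0$, and \eqref{eq:unit_relation} reduces to
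\begin{equation}\label{eq:algebraic_relation}
\prod_{k=r+1}^dw_k(u)^{m_k}=1\qquad(u\in U_\rho).
\end{equation}

Take an automorphism $\sigma$ of $\overline\Q\subset\C$ with $\sigma\circ w_{r+1}=w_1$. The embeddings $\sigma\circ w_k$ with $k>r$ have distinct restrictions to $F$, so only the first of them lies above $v_1$. Apply $\sigma$ to \eqref{eq:algebraic_relation} and take the logarithm of the absolute value. By \eqref{eq:absolute}, we obtain integers $c_2,\dots,c_r$ such that
\[
m_{r+1}\ell_1(u)+c_2\ell_2(u)+\dots+c_r\ell_r(u)=0\qquad(u\in U_\rho).
\]
This is impossible, since $m_{r+1}$ is odd and $\ell(U_\rho)$ spans $\R^r$. This proves (i).

Now let $r=2$, and let $\rho,\rho'$ be admissible with $t_1(\rho)=t_1(\rho')=0$ and the same integers $m_k$. Dividing the two relations \eqref{eq:unit_relation} gives
\[
e^{2i(t_2(\rho)-t_2(\rho'))\ell_2(u)}=1\qquad(u\in U_\rho\cap U_{\rho'}).
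\]
By \eqref{eq:kernel}, $\ell_2(U_\rho\cap U_{\rho'})$ is a subgroup of $\R$ of rank two, so it is dense. It follows that $t_2(\rho)=t_2(\rho')$.
\end{proof}

In the other direction, $(t_1,\dots,t_{r-1})$ can be made arbitrarily small without changing the ramification. Write $E_v=E\otimes_FF_v$ for a place $v$ of $F$.

\begin{lemma}\label{lem:approach}
There is a set $\mathcal F$ of admissible characters with the following properties.
\begin{enumerate}
\item[(i)] Every $\eta\in\mathcal F$ has $e_j(\eta)=0$ for $j\leq r$ and $m_k(\eta)=3$ for $k>r$.
\item[(ii)] The characters in $\mathcal F$ agree on $E_v^\times$ for every finite nonsplit place $v$, and on $\cO_{E_v}^\times$ for every finite split place $v$.
\item[(iii)] The vectors $(t_1(\eta),\dots,t_{r-1}(\eta))$, where $\eta\in\mathcal F$, are dense in $\R^{r-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We repeatedly use that a unitary character of a closed subgroup of a locally compact abelian group extends to the whole group. Let $T$ be the norm one torus of $E/F$. Let $C=\prod_vC_v$, where $C_v$ is the maximal compact subgroup of $T(F_v)$. At a nonsplit place we have $C_v=T(F_v)$. For $j\leq r$ we identify $T(F_{v_j})$ with $\R^\times$ by means of $w_j$. If $\rho$ is admissible and $\theta$ is a unitary character of $T(F)\backslash T(\A)$, then
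\[
\rho^\theta(z)=\rho(z)\,\theta(z/\bar z)\qquad(z\in\A_E^\times)
\]
is admissible too.

Extend $\omega$ from $F^\times\backslash\A^\times$ to an admissible character $\rho$. The compact group
\[
C_\infty=\prod_{v\mid\infty}C_v=\{\pm1\}^r\times(S^1)^{d-r}
\]
embeds in $T(F)\backslash T(\A)$, so the restriction of $\theta$ to $C_\infty$ can be prescribed. Passing from $\rho$ to $\rho^\theta$, we can therefore change the $e_j$ at will and add arbitrary even integers to the $m_k$. This gives an admissible character $\eta_0$ satisfying (i).

Map $x\in\R^r$ to the element of $T(\A)$ with component $e^{x_j}$ at $v_j$ for $j\leq r$, and component $1$ elsewhere. An element of $T(F)$ lies in $C_v$ for all finite $v$ exactly when it lies in $U$. Hence this map identifies $\R^r/\Lambda$ with a compact subgroup of $T(F)\backslash T(\A)/C$. For every $\tau$ in the dual lattice
\[
\Lambda^*=\{\tau\in\R^r:\ \tau\cdot x\in2\pi\Z\ \text{ for all }x\in\Lambda\},
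\]
extend $x\mapsto e^{i\tau\cdot x}$ to a character $\theta_\tau$ of $T(F)\backslash T(\A)/C$. We take $\mathcal F=\{\eta_0^{\theta_\tau}:\tau\in\Lambda^*\}$. Properties (i) and (ii) hold because $\theta_\tau$ is trivial on $C$, and
\[
t_j(\eta_0^{\theta_\tau})=t_j(\eta_0)+\tau_j\qquad(j\leq r).
\]

It remains to see that the projection of $\Lambda^*$ to the first $r-1$ coordinates is dense. Otherwise a nontrivial character of $\R^{r-1}$ would be trivial on it. There would then be $y\in\R^{r-1}\setminus\{0\}$ with $\tau\cdot(y,0)\in2\pi\Z$ for all $\tau\in\Lambda^*$. This means that $(y,0)\in\Lambda$, which contradicts \eqref{eq:kernel}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We begin with the facts we need from Rogawski's classification. The quotient $G(F)\backslash G(\A)$ is compact, and by an automorphic representation we mean an irreducible subrepresentation of $L^2(G(F)\backslash G(\A))$.

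Let $\eta$ be an admissible character, and let $\nu$ be a unitary character of $E^\times\backslash\A_E^\times$ that is trivial on $\A^\times$. Then $\eta\nu^{-1}$ is admissible. To the Arthur parameter $(\eta\otimes\mathrm{St}_2)\oplus\nu$, where $\mathrm{St}_2$ is the standard representation of $\SL_2(\C)$, Rogawski attaches a finite set $\Pi_v(\eta,\nu)$ of irreducible representations of $G(F_v)$ for each place $v$. It depends only on the restrictions of $\eta$ and $\nu$ to $E_v^\times$, and it has the following description \cite[\S\S12.2, 12.3, 13.1, 14.4]{Rog90}, \cite[\S1]{Rog92}.
\begin{enumerate}
\item[(L1)] Let $v$ split in $E$, and identify $G(F_v)$ with $\GL_3(E_w)$ for a place $w\mid v$. The packet consists of one representation $\pi_v^n$. It is unitarily induced from the character $(\eta_w\circ\det)\otimes\nu_w$ of the parabolic subgroup with Levi factor $\GL_2\times\GL_1$.
\item[(L2)] Let $v$ be finite and nonsplit. The packet consists of two representations $\pi_v^n$ and $\pi_v^s$, and $\pi_v^n$ is unramified for almost all $v$.
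\item[(L3)] Let $v=v_k$ with $k>r$, so that $G(F_v)=\mathrm U(3)$. The packet is empty if $m_k(\eta\nu^{-1})=\pm1$. Otherwise it consists of one representation, which is one-dimensional exactly when $m_k(\eta\nu^{-1})=\pm3$.
\end{enumerate}
The global packet $\Pi(\eta,\nu)$ consists of the products $\pi=\bigotimes_v\pi_v$ with $\pi_v\in\Pi_v(\eta,\nu)$ for all $v$ and $\pi_v=\pi_v^n$ for almost all $v$. Let $s(\pi)$ be the number of finite places with $\pi_v=\pi_v^s$. The following is contained in \cite[\S\S13.3, 14.6]{Rog90}, with the sign in part (ii) as corrected in \cite{Rog92}. Summaries of the results on these packets, written for CM extensions, can be found in \cite[\S3]{Mar14} and \cite[\S3.1]{DR15}.

\begin{theorem}[Rogawski]\label{thm:rogawski}
\leavevmode
\begin{enumerate}
\item[(i)] Every automorphic representation $\pi$ of $G(\A)$ is of one of the following types.
\begin{enumerate}
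\item[(A)] It is one-dimensional.
\item[(B)] It belongs to a packet $\Pi(\eta,\nu)$.
\item[(C)] Its base change $\pi_E$ to $\GL_3(\A_E)$ is an isobaric sum of unitary cuspidal representations, and $\pi_v\cong(\pi_E)_w$ whenever $v$ splits and $w\mid v$.
\end{enumerate}
\item[(ii)] There is a sign $\varepsilon(\eta,\nu)$ such that $\pi\in\Pi(\eta,\nu)$ is automorphic if and only if $(-1)^{s(\pi)}=\varepsilon(\eta,\nu)$.
\end{enumerate}
\end{theorem}

The plan is to apply Proposition~\ref{prop:criterion} with
\begin{equation}\label{eq:choice}
k=r-1,\qquad\alpha(\lambda)=\lambda_1+\dots+\lambda_{r-1},\qquad\alpha_0=\tfrac34(r-1).
\end{equation}
Condition (a) will come from the first part of Theorem~\ref{thm:rogawski} and Lemma~\ref{lem:avoid}, and condition (b) from the second part and Lemma~\ref{lem:approach}.

Both steps use the same local computation. Put $K_\infty=\SO(3)^r\times\SU(3)^{d-r}$. For $j\leq r$, let $\Omega_j$ be the Casimir operator of the factor $\SL_3(\R)$ at $v_j$, normalized to induce $\Delta_j$ on right $K_\infty$-invariant functions. It acts on an automorphic representation $\pi$ by a real scalar $\lambda_j(\pi)$. If $\pi\in\Pi(\eta,\nu)$ and $t=t_j(\eta\nu^{-1})$, then by (L1) the parameters of $\pi_{v_j}$, shifted to have sum zero, are
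\[
\frac12+\frac{it}3,\qquad-\frac{2it}3,\qquad-\frac12+\frac{it}3.
\]
The sum of their squares is $\frac12-\frac23t^2$, so \eqref{eq:eigenvalue} gives
\begin{equation}\label{eq:packet_eigenvalue}
\lambda_j(\pi)=\frac34+\frac{t_j(\eta\nu^{-1})^2}{3}.
\end{equation}

\subsection{The lower bound for the spectrum}

This step applies at every level.

\begin{prop}\label{prop:lower}
Let $\Gamma$ be a torsion-free congruence subgroup. Then $\lambda_j\geq\frac34$ for all $\lambda\in\Sigma(M)$ and all $j\leq r$. The set of $\lambda\in\Sigma(M)$ with $\lambda_1=\dots=\lambda_{r-1}=\frac34$ is empty if $r\geq3$, and finite if $r=2$.
\end{prop}

\begin{proof}
Let $\lambda\in\Sigma(M)$ and $0\neq\phi\in\cE(\lambda)$. We first find an automorphic representation of $G(\A)$ with the same eigenvalues. Write $\Gamma=G^1(F)\cap K^1$, and put $Y^1=G^1(F)\backslash G^1(\A)$ and $Y=G(F)\backslash G(\A)$. The set $\Gamma\backslash G^1(F_\infty)$ is open and closed in $Y^1/K^1$. Pulling $\phi$ back to this set and extending by zero, we obtain a nonzero smooth function $\tilde\phi$ on $Y^1$. It is right $K_\infty$-invariant and satisfies $\Omega_j\tilde\phi=\lambda_j\tilde\phi$.

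Since $Y^1$ is a closed subset of the compact space $Y$, the function $\tilde\phi$ has a continuous extension to $Y$. The smooth vectors of the automorphic representations span a uniformly dense subspace of $C(Y)$. Indeed, convolution with an element of $C_c^\infty(G(\A))$ maps $L^2(Y)$ continuously to $C(Y)$, and every continuous function is a uniform limit of its convolutions. Consequently there are an automorphic representation $\pi$ and a smooth vector $f\in\pi$ with
\[
\int_{Y^1}f(h)\tilde\phi(h)\,dh\neq0.
\]
Averaging $f$ over $K_\infty$ does not change the integral, so $\pi$ has a nonzero $K_\infty$-fixed vector. The operators $\Omega_j$ are symmetric on $Y^1$, so $\lambda_j(\pi)=\lambda_j$ for all $j\leq r$. As $\lambda\neq0$, the representation $\pi$ is not of type (A).

Suppose that $\pi$ is of type (C). Then $\pi_{v_j}$ is a generic unitary representation of $\GL_3(\R)$. It has an $\SO(3)$-fixed vector, so it is spherical after a possible twist by $\mathrm{sgn}\circ\det$. Its parameters $\mu_1,\mu_2,\mu_3$ satisfy $|\ree\mu_a|<\frac12$ (see \cite[Appendix]{RS96}), and their multiset is invariant under $\mu\mapsto-\bar\mu$. Hence their real parts are $\sigma,0,-\sigma$ with $0\leq\sigma<\frac12$. After a purely imaginary shift their sum is zero, and taking real parts in \eqref{eq:eigenvalue} gives
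\[
\lambda_j=1-\sigma^2+\frac12\sum_{a=1}^3(\im\mu_a)^2>\frac34.
\]
If $\pi$ is of type (B), then $\lambda_j\geq\frac34$ by \eqref{eq:packet_eigenvalue}. This proves the first assertion.

Assume now that $\lambda_1=\dots=\lambda_{r-1}=\frac34$. Then $\pi$ lies in a packet $\Pi(\eta,\nu)$, and the admissible character $\rho=\eta\nu^{-1}$ has $t_1=\dots=t_{r-1}=0$. For $r\geq3$ this contradicts Lemma~\ref{lem:avoid}(i). Let $r=2$. For $k>2$, the irreducible representation $\pi_{v_k}$ of $\mathrm U(3)$ has an $\SU(3)$-fixed vector, so it is one-dimensional, and $m_k(\rho)=\pm3$ by (L3). Lemma~\ref{lem:avoid}(ii) leaves at most $2^{d-2}$ values for $t_2(\rho)$, and hence for $\lambda_2$.
\end{proof}

\subsection{Approximation of the lower bound}

Here we choose $\Gamma_0$. The issue is to realize infinitely many packets at a single level.

\begin{prop}\label{prop:approx}
Let $\mathcal F$ be as in Lemma~\ref{lem:approach}. There is a congruence subgroup $\Gamma_0$ such that, for every torsion-free congruence subgroup $\Gamma\subset\Gamma_0$ and every $\eta\in\mathcal F$,
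\[
\left(\frac34+\frac{t_1(\eta)^2}3,\ \dots,\ \frac34+\frac{t_r(\eta)^2}3\right)\in\Sigma(M).
\]
\end{prop}

\begin{proof}
Fix a finite place $\mathfrak p$ of $F$ that does not split in $E$, and let $\eta\in\mathcal F$. Since $m_k(\eta)=3$ for all $k>r$, every local packet $\Pi_v(\eta,1)$ is nonempty. Exactly two members of $\Pi(\eta,1)$ have component $\pi_v^n$ at all finite $v\neq\mathfrak p$, and their values of $s(\pi)$ are $0$ and $1$. By Theorem~\ref{thm:rogawski}(ii), one of them is automorphic. Call it $\pi(\eta)$.

For $k>r$, the component $\pi(\eta)_{v_k}$ is one-dimensional, so it is trivial on $\SU(3)$. For $j\leq r$, the inducing character in (L1) is trivial on $\mathrm O(2)\times\mathrm O(1)$ because $e_j(\eta)=0$. Hence $\pi(\eta)$ has a nonzero $K_\infty$-fixed vector.

At a finite nonsplit place $v$, the representations $\pi_v^n$ and $\pi_v^s$ do not depend on $\eta\in\mathcal F$, by Lemma~\ref{lem:approach}(ii). At a finite split place, the Iwasawa decomposition shows that the restriction of $\pi_v^n$ to $\GL_3(\cO_{E_w})$ depends only on the restriction of $\eta_w$ to $\cO_{E_w}^\times$, so it too is independent of $\eta$. We can therefore choose a compact open subgroup $K=\prod_{v<\infty}K_v$ of $G(\A_f)$, independent of $\eta$, such that every $\pi_v^n$ has a nonzero $K_v$-fixed vector and $\pi_{\mathfrak p}^s$ has a nonzero $K_{\mathfrak p}$-fixed vector. Each $\pi(\eta)$ then contains a nonzero smooth function $f_\eta$ that is right invariant under $K_\infty K$.

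Choose $g_1,\dots,g_n\in G(\A_f)$ with $G(\A)=\bigcup_iG(F)G(F_\infty)g_iK$, and put
\[
\Gamma_0=G^1(F)\cap\bigcap_{i=1}^ng_iKg_i^{-1}.
\]
Every element of $\R^\times$ or $S^1$ is a cube, so $G(F_\infty)$ is the product of its center and $G^1(F_\infty)$. The center acts on $\pi(\eta)$ by a character. It follows that for some $i$ the function
\[
h\longmapsto f_\eta(hg_i)\qquad(h\in G^1(F_\infty))
\]
is not identically zero. This function is left $\Gamma_0$-invariant and right $K_\infty$-invariant, so it descends to $M$. By \eqref{eq:packet_eigenvalue}, it is an eigenfunction of $\Delta_j$ with eigenvalue $\frac34+\frac13t_j(\eta)^2$. The same is true of its real and imaginary parts, at least one of which is nonzero.
\end{proof}

\subsection{Conclusion of the proof}

Let $\Gamma_0$ be as in Proposition~\ref{prop:approx}, let $\Gamma\subset\Gamma_0$ be a torsion-free congruence subgroup, and make the choice \eqref{eq:choice}. By Proposition~\ref{prop:lower}, condition (a) of Proposition~\ref{prop:criterion} holds, with $e=0$ if $r\geq3$. By Lemma~\ref{lem:approach}(iii), there are $\eta\in\mathcal F$ for which $t_1(\eta)^2+\dots+t_{r-1}(\eta)^2$ is positive and arbitrarily small. Proposition~\ref{prop:approx} then gives condition (b).

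We obtain a sequence of distinct $\lambda\in\Sigma(M)$ with $\alpha(\lambda)\to\frac34(r-1)$ and
\[
2\leq N(\phi)\leq e+2\qquad(0\neq\phi\in\cE(\lambda)).
\]
Each of $\lambda_1,\dots,\lambda_{r-1}$ is at least $\frac34$, so each tends to $\frac34$. Bounded subsets of $\Sigma(M)$ are finite, so $\lambda_r\to\infty$. This proves the assertions about nodal domains, with $C_\Gamma=e+2$.

Finally, suppose that $N(\phi)=2$. Then the sets $D_\pm=\{\pm\phi>0\}$ are connected. By the strong maximum principle and real analyticity, $\phi$ takes both signs in every neighborhood of each of its zeros. Hence
\[
M=\overline{D_+}\cup\overline{D_-},\qquad\phi^{-1}(0)=\overline{D_+}\cap\overline{D_-}.
\]
The Mayer--Vietoris sequence in \v Cech cohomology with real coefficients contains
\[
H^0(\overline{D_+})\oplus H^0(\overline{D_-})\longrightarrow H^0(\phi^{-1}(0))\longrightarrow H^1(M),
\]
and the image of the first map consists of the constants. The lattice $\Gamma$ has Kazhdan's property (T) \cite{Kaz67}, so $H^1(M)=\mathrm{Hom}(\Gamma,\R)=0$. Thus every locally constant function on $\phi^{-1}(0)$ is constant, and the nodal set is connected. This finishes the proof of Theorem~\ref{thm:main}. \qed

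\begin{thebibliography}{CJLS24}

\bibitem[BBB82]{BBB82}
L.~B\'erard-Bergery and J.-P.~Bourguignon, \emph{Laplacians and Riemannian submersions with totally geodesic fibres}, Illinois J. Math. \textbf{26} (1982), 181--200.

\bibitem[BH16]{BH16}
P.~B\'erard and B.~Helffer, \emph{A.~Stern's analysis of the nodal sets of some families of spherical harmonics revisited}, Monatsh. Math. \textbf{180} (2016); arXiv:1407.5564.

\bibitem[BM82]{BM82}
P.~B\'erard and D.~Meyer, \emph{In\'egalit\'es isop\'erim\'etriques et applications}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{15} (1982), 513--541.

\bibitem[BS02]{BS02}
E.~Bogomolny and C.~Schmit, \emph{Percolation model for nodal domains of chaotic wave functions}, Phys. Rev. Lett. \textbf{88} (2002), 114102.

\bibitem[CH53]{CH53}
R.~Courant and D.~Hilbert, \emph{Methods of mathematical physics, Vol.~I}, Interscience, New York, 1953.

\bibitem[CJLS24]{CJLS24}
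D.~Cianci, C.~Judge, S.~Lin and C.~Sutton, \emph{Spectral multiplicity and nodal domains of torus-invariant metrics}, Int. Math. Res. Not. (2024).

\bibitem[DR15]{DR15}
M.~Dimitrov and D.~Ramakrishnan, \emph{Arithmetic quotients of the complex ball and a conjecture of Lang}, Doc. Math. \textbf{20} (2015); arXiv:1401.1628.

\bibitem[GRS13]{GRS13}
A.~Ghosh, A.~Reznikov and P.~Sarnak, \emph{Nodal domains of Maass forms I}, Geom. Funct. Anal. \textbf{23} (2013), 1515--1568.

\bibitem[HO12]{HO12}
T.~Hoffmann-Ostenhof, \emph{Problems for the number of nodal domains}, in: Geometric aspects of spectral theory, Oberwolfach Report 33/2012.

\bibitem[JJ18]{JJ18}
S.~U.~Jang and J.~Jung, \emph{Quantum unique ergodicity and the number of nodal domains of eigenfunctions}, J. Amer. Math. Soc. \textbf{31} (2018), 303--318.

\bibitem[JN99]{JN99}
D.~Jakobson and N.~Nadirashvili, \emph{Eigenfunctions with few critical points}, J. Differential Geom. \textbf{53} (1999), 177--182.

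\bibitem[JZ20]{JZ20}
J.~Jung and S.~Zelditch, \emph{Boundedness of the number of nodal domains for eigenfunctions of generic Kaluza--Klein $3$-folds}, Ann. Inst. Fourier \textbf{70} (2020); arXiv:1806.04712.

\bibitem[Kaz67]{Kaz67}
D.~Kazhdan, \emph{Connection of the dual space of a group with the structure of its closed subgroups}, Funct. Anal. Appl. \textbf{1} (1967), 63--65.

\bibitem[Kaz77]{Kaz77}
D.~Kazhdan, \emph{Some applications of the Weil representation}, J. Analyse Math. \textbf{32} (1977), 235--248.

\bibitem[Lan66]{Lan66}
S.~Lang, \emph{Introduction to transcendental numbers}, Addison-Wesley, Reading, 1966.

\bibitem[Lew77]{Lew77}
H.~Lewy, \emph{On the minimum number of domains in which the nodal lines of spherical harmonics divide the sphere}, Comm. Partial Differential Equations \textbf{2} (1977), 1233--1244.

\bibitem[Mar14]{Mar14}
S.~Marshall, \emph{Endoscopy and cohomology growth on $U(3)$}, Compos. Math. \textbf{150} (2014); arXiv:1301.7244.

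\bibitem[Ram68]{Ram68}
K.~Ramachandra, \emph{Contributions to the theory of transcendental numbers I, II}, Acta Arith. \textbf{14} (1968), 65--88.

\bibitem[Rog90]{Rog90}
J.~D.~Rogawski, \emph{Automorphic representations of unitary groups in three variables}, Ann. of Math. Stud. \textbf{123}, Princeton University Press, 1990.

\bibitem[Rog92]{Rog92}
J.~D.~Rogawski, \emph{The multiplicity formula for $A$-packets}, in: The zeta functions of Picard modular surfaces, Univ. Montr\'eal, 1992, 395--419.

\bibitem[RS96]{RS96}
Z.~Rudnick and P.~Sarnak, \emph{Zeros of principal $L$-functions and random matrix theory}, Duke Math. J. \textbf{81} (1996), 269--322.

\bibitem[Wal82]{Wal82}
M.~Waldschmidt, \emph{Sur certains caract\`eres du groupe des classes d'id\`eles d'un corps de nombres}, in: S\'eminaire de Th\'eorie des Nombres, Paris 1980--81, Progr. Math. \textbf{22}, Birkh\"auser, 1982.

\bibitem[Wei56]{Wei56}
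A.~Weil, \emph{On a certain type of characters of the id\`ele-class group of an algebraic number-field}, in: Proceedings of the International Symposium on Algebraic Number Theory (Tokyo and Nikko, 1955), Science Council of Japan, 1956, 1--7.

\bibitem[Zel18]{Zel18}
S.~Zelditch, \emph{Local and global analysis of nodal sets}, arXiv:1808.03342 (2018).

\bibitem[Zen26]{Zen26}
P.~Zenz, \emph{Quantitative nodal domain count for Maass forms}, arXiv:2610.31857 (2026).

\end{thebibliography}

\end{document}
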